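\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Fid}{\mathcal F}
\newcommand{\Dmin}{\mathfrak D_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\ark}{ark}

\title{Explicit qubit states with more than half of the maximal magic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in deterministic polynomial time, $n$-qubit hypergraph states with edges of size at most five whose stabilizer fidelity is at most $2^{-(1/2+\delta)n}$ for large $n$. Any $\delta<1/6290$ is admissible. The best exponent previously available for an explicit family was $1/2$, compared to $1-o(1)$ for a random state. The gain comes from a character sum estimate on affine subspaces of $\mathbb F_{2^b}$ that remains nontrivial below half the dimension.
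\end{abstract}

\maketitle

\section{Introduction}
Stabilizer states are the states produced by Clifford circuits, which can be simulated efficiently on a classical computer. The distance of a quantum state from this class, known as its magic, enters the cost of both fault-tolerant computation and classical simulation. For an $n$-qubit state $\psi$, the stabilizer fidelity and the min-relative entropy of magic are
$$\Fid(\psi):=\max_{\phi}|\langle\psi,\phi\rangle|^2\qquad\mbox{and}\qquad \Dmin(\psi):=-\log_2\Fid(\psi),$$
where $\phi$ runs over the stabilizer states. See \cite{BBC19, HC17, LW22} for background. A lower bound on $\Dmin$ is also a lower bound on the logarithm of the stabilizer extent and on the log-robustness of magic \cite{LW22}.

One always has $\Dmin(\psi)\le n$. Liu and Winter \cite{LW22}, refining a bound from \cite{BBC19}, showed that a Haar-random state has $\Dmin(\psi)\ge n-2\log_2n-O(1)$ with high probability. They pointed out that explicit examples of highly magical states are lacking, and proposed to look for them among the hypergraph states
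$$\psi_f(x):=2^{-n/2}(-1)^{f(x)},\qquad f:\F^n\to\F.$$
The edges of the hypergraph are the monomials of $f$, and $\psi_f$ is prepared by a layer of Hadamard gates followed by one multiply controlled $Z$ gate for each edge.

Products of one-qubit states give at most $0.343n$, see \cite{LW22}. It is not hard to reach $n/2-O(1)$. Indeed, for $f(y,x)=\Tr(xy^3)$ on $\mathbb F_{2^{n/2}}^2$, a partial Fourier transform turns $\psi_f$ into the uniform superposition over the Sidon set $\{(y,y^3)\}$, and an affine subspace of dimension $w$ contains only $O(2^{w/2})$ points of a Sidon set. To our knowledge no explicit family has been shown to do better by a linear amount. The standard methods stop at the same place:
\begin{enumerate}
\item Expanding $\phi$ in Pauli operators gives $\Fid(\psi)\le 2^{-n}+\max_{P\ne I}|\langle\psi,P\psi\rangle|$, but by Parseval's identity this maximum is at least $(2^n+1)^{-1/2}$.
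\item The differencing bounds for second-order nonlinearity, due to Carlet \cite{Ca08}, give correlation $O(2^{-n/4})$ with quadratic phases, whose square is again $O(2^{-n/2})$.
\item Tensor powers of a good real state do not help. If $\psi$ is real and has $n/2$ qubits, then $\psi\otimes\psi$ has fidelity $2^{-n/2}$ with the maximally entangled stabilizer state.
\end{enumerate}
Random hypergraph states are known to have nearly maximal stabilizer R\'enyi entropy \cite{CYZ24}, but that quantity sees only the absolute values of the Pauli expectations.

Here we show that the exponent $1/2$ can be exceeded. Note that $\frac{1573}{3145}=\frac12+\frac1{6290}$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a deterministic algorithm which, given $n$, outputs in time polynomial in $n$ a polynomial $f:\F^n\to\F$ of degree at most five such that
$$\Fid(\psi_f)\lesssim_\varepsilon 2^{-\left(\frac{1573}{3145}-\varepsilon\right)n}.$$
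In particular, there is an explicit family of hypergraph states with $\Dmin\ge(\frac12+\frac1{6400})n$ for all large $n$.
\end{theorem}

The gain is small, and the construction uses a table of constant but enormous size, found by exhaustive search. The problem of reaching $n-o(n)$ explicitly remains open.

We slice the overlap with a stabilizer state into Gauss sums, and are left with character sums over the points of the curve $(y,y^3,y^5)$ that lie in an affine subspace. Counting these points recovers the exponent $1/2$ exactly. The improvement is due to cancellation in the sums, which is supplied by Lemma \ref{lem:char}. The proof of that lemma adapts the method of Ben-Sasson and Kopparty \cite{BK12}.

\subsection{Stabilizer states and notation}
We regard an $n$-qubit state as a unit vector in $\ell^2(\F^n)$. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and indicate any dependence of $C$ by a subscript.

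A \emph{phase} on $\F^n$ is a function
$$\theta(\xi)=\zeta\, i^{\ell(\xi)}(-1)^{q(\xi)},$$
where $|\zeta|=1$, the map $\ell:\F^n\to\F=\{0,1\}$ is linear, and $q$ is a polynomial of degree at most two. Fixing some of the coordinates of a phase gives a phase in the others. Since $i^{\ell(\xi+\eta)}=i^{\ell(\xi)}i^{\ell(\eta)}(-1)^{\ell(\xi)\ell(\eta)}$, each phase has a symmetric bilinear form $\beta$ with
\begin{equation}\label{eq:beta}
\theta(\xi+\eta)\theta(0)=\theta(\xi)\theta(\eta)(-1)^{\beta(\xi,\eta)}.
\end{equation}
We use two standard facts, for which see \cite{DD03, BBC19}. First, the stabilizer states are exactly the functions
\begin{equation}\label{eq:normal}
\phi=|E|^{-1/2}\,\theta\,1_E,
\end{equation}
where $E$ is an affine subspace and $\theta$ is a phase. Second, the unitary Fourier transform in any subset of the coordinates, being a product of Hadamard gates, maps stabilizer states to stabilizer states.

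We give $\F^a\times\F^a$ the symplectic form $u\cdot v'+u'\cdot v$. A subspace is \emph{isotropic} if this form vanishes on it, in which case its dimension is at most $a$. An alternating matrix $B$ (that is, a symmetric matrix with zero diagonal) determines the quadratic form $M(x)=\sum_{i<j}B_{ij}x_ix_j$, and all our quadratic forms will be of this type. We associate to $M$ the isotropic subspace
$$\Gamma(M):=\{(u,Bu):u\in\F^a\}.$$

Throughout, $b$ is an odd integer and $F$ is the field with $2^b$ elements, with trace $\Tr:F\to\F$. We fix a basis to identify $F$ with $\F^b$. The degree of a function on $F$ always means its degree as a polynomial in these $b$ coordinates.

\section{Fidelity estimates from character sum estimates}
Let $a=2b$, and set
$$h(y):=\Tr(y^{31}),\qquad \Phi(y):=(y^3,y^5)\in F^2=\F^a.$$
Then $h$ has degree at most five and the coordinates of $\Phi$ have degree at most two. Given quadratic forms $M_c$ on $\F^a$, indexed by $c\in\F^{b'}$, we consider the function
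\begin{equation}\label{eq:f}
f(y,c,x):=h(y)+x\cdot\Phi(y)+M_c(x),\qquad (y,c,x)\in F\times\F^{b'}\times\F^a.
\end{equation}
For an affine subspace $H\subseteq F\times\F^a$ and a phase $\theta$ on $F\times\F^a$, let
$$S(H,\theta):=\sum_{\substack{y\in F\\ (y,\Phi(y))\in H}}(-1)^{h(y)}\theta(y,\Phi(y)).$$
We say that $H$ has \emph{type} $(w,r)$ if its projection to $F$ has dimension $w$ and $\dim H=w+r$. Our first lemma expresses the overlap of $\psi_f$ with a stabilizer state in terms of these sums.

\begin{lemma}\label{lem:slice}
Let $\phi$ be a stabilizer state on $F\times\F^{b'}\times\F^a$. There are a nonempty set $C\subseteq\F^{b'}$, an integer $w$ and an isotropic subspace $L\subseteq\F^a\times\F^a$ such that, with $r_c:=a-\dim(L\cap\Gamma(M_c))$,
$$|\langle\psi_f,\phi\rangle|\le 2^{-\frac{b+b'}2}\,|C|^{-\frac12}\sum_{c\in C}2^{-\frac{w+r_c}2}\,|S(H_c,\theta_c)|$$
for some phases $\theta_c$ and some affine subspaces $H_c$ of type $(w,r_c)$.
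\end{lemma}

\begin{proof}
Write $\phi$ as in \eqref{eq:normal}, and let $\beta$ be the form in \eqref{eq:beta}. Let $\Pi$ be the projection of $E$ to the coordinates $(y,c)$, and let $C$ be its projection to $c$. The fibres of $\Pi$ over the points of $C$ are affine subspaces of a common dimension $w$. The fibres of $E$ over the points of $\Pi$ are cosets of a common subspace $V\subseteq\F^a$. Define
$$L:=\{(u,v)\in V\times\F^a:\ v\cdot x=\beta((0,0,u),(0,0,x))\ \mbox{for all }x\in V\}.$$
This subspace is isotropic because $\beta$ is symmetric.

For a quadratic form $M$ with matrix $B$, the function
$$\phi_M(y,c,z):=2^{-a/2}\sum_{x\in\F^a}(-1)^{M(x)+x\cdot z}\phi(y,c,x)$$
is a stabilizer state, and its support also projects onto $\Pi$. We compute the size of the fibres. Fix $(y,c)\in\Pi$ and put $g(x)=(-1)^{M(x)}\phi(y,c,x)$. The Fourier transform of $g$ is $\phi_M(y,c,\cdot)$, and is supported on an affine subspace $Z$. The codimension of $Z$ is the dimension of the space of $u$ for which $u\cdot z$ is constant on $Z$. These are the $u$ for which $g(\cdot+u)$ is a scalar multiple of $g$.

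Such a $u$ must lie in $V$. For $u\in V$ and $x$ in the support of $g$, \eqref{eq:beta} shows that $g(x+u)/g(x)$ is a constant multiple of
$$(-1)^{\beta((0,0,u),(0,0,x))+x\cdot Bu}.$$
This is constant on a coset of $V$ exactly when $(u,Bu)\in L$. Hence $\dim Z=a-\dim(L\cap\Gamma(M))$.

It follows that the support of $\phi_{M_c}$ has $|C|2^{w+r_c}$ points. So for $c\in C$ we have
$$\phi_{M_c}(\cdot,c,\cdot)=|C|^{-\frac12}\,2^{-\frac{w+r_c}2}\,\theta_c\,1_{H_c},$$
where $\theta_c$ is a phase and $H_c$ has type $(w,r_c)$. Summing first in $x$,
$$\sum_{y,c,x}\psi_f(y,c,x)\phi(y,c,x)=2^{-\frac{b+b'}2}\sum_{c\in C}\sum_{y\in F}(-1)^{h(y)}\phi_{M_c}(y,c,\Phi(y)),$$
and the lemma follows from the triangle inequality.
\end{proof}

The cancellation in $S(H,\theta)$ comes from the following estimate, whose proof is postponed to Section \ref{sec:char}. It saves a power on the trivial bound $2^w$ once $w/b$ is bounded below by a constant larger than $2/5$.

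\begin{lemma}\label{lem:char}
Let $b$ be odd and let $W\subseteq F$ be an affine $\F$-subspace of dimension $w$. If $p:F\to\F$ has degree at most four, then
$$\Big|\sum_{y\in W}(-1)^{h(y)+p(y)}\Big|\lesssim b\,2^{\frac{79}{80}w+\frac b{200}}.$$
\end{lemma}

We combine this with a count of the terms in $S(H,\theta)$. The count is the usual sphere-packing argument for the triple-error-correcting BCH code \cite{MS77}.

\begin{lemma}\label{lem:S}
If $H$ has type $(w,r)$ and $\theta$ is a phase, then
$$|S(H,\theta)|\lesssim b\,2^{\frac w2+\frac{39}{157}r+\frac b{785}}.$$
\end{lemma}

\begin{proof}
Let $Y$ be the set of nonzero $y$ with $(y,y^3,y^5)\in H$. The sum of three points of $H$ lies in $H$, and we claim that distinct three-element subsets of $Y$ give distinct sums. Otherwise their symmetric difference would be a nonempty set of at most six nonzero elements of $F$ whose first, third and fifth power sums vanish. By squaring, the first six power sums would vanish, which the Vandermonde determinant rules out. Thus $\binom{|Y|}3\le2^{w+r}$, and
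\begin{equation}\label{eq:count}
|S(H,\theta)|\le|Y|+1\lesssim2^{\frac{w+r}3}.
\end{equation}

Next let $W$ be the projection of $H$ to $F$. The indicator function of $H$ is the average of $(-1)^\alpha$ over the affine functions $\alpha$ that vanish on $H$. Also $i^\ell=\frac{1+i}2+\frac{1-i}2(-1)^\ell$. A polynomial of degree at most two in $(y,\Phi(y))$ has degree at most four in $y$. So $S(H,\theta)$ is a linear combination of sums over $W$ of the kind in Lemma \ref{lem:char}, and the absolute values of the coefficients add up to at most $\sqrt2$. Therefore
\begin{equation}\label{eq:cancel}
|S(H,\theta)|\lesssim b\,2^{\frac{79}{80}w+\frac b{200}}.
\end{equation}
Take the geometric mean of \eqref{eq:count} and \eqref{eq:cancel} with weights $\frac{117}{157}$ and $\frac{40}{157}$. The coefficient of $w$ in the exponent becomes $\frac{39}{157}+\frac{79}{314}=\frac12$, and the lemma follows.
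\end{proof}

The weights were chosen so that $w$ disappears when Lemma \ref{lem:S} is inserted into Lemma \ref{lem:slice}. From now on we write
$$\nu:=\frac{79}{157}.$$

\begin{lemma}\label{lem:fid}
If $f$ is given by \eqref{eq:f}, then
$$\Fid(\psi_f)\lesssim b^2\,2^{-b-b'+\frac{2b}{785}}\;2^{-\nu a}\max_L\sum_{c\in\F^{b'}}2^{\nu\dim(L\cap\Gamma(M_c))},$$
where $L$ runs over the isotropic subspaces of $\F^a\times\F^a$.
\end{lemma}

\begin{proof}
Since $\frac12-\frac{39}{157}=\frac\nu2$, Lemmas \ref{lem:slice} and \ref{lem:S} give
$$|\langle\psi_f,\phi\rangle|\lesssim b\,2^{-\frac{b+b'}2+\frac b{785}}\,|C|^{-\frac12}\sum_{c\in C}2^{-\frac{\nu r_c}2}.$$
By the Cauchy-Schwarz inequality, $|C|^{-1/2}\sum_{c\in C}2^{-\nu r_c/2}\le(\sum_c2^{-\nu r_c})^{1/2}$. Now square both sides.
\end{proof}

It remains to choose the forms $M_c$. The maximum in Lemma \ref{lem:fid} is at least $2^{b'}$, and taking $L=\Gamma(M_c)$ shows that it is at least $2^{\nu a}$. The next lemma, proved in Section \ref{sec:forms}, provides a family for which these two bounds agree and are nearly attained.

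\begin{lemma}\label{lem:forms}
Let $t$ be a positive multiple of $157$, let $a$ be a multiple of $t^3$, and let $b'=\nu a$. One can construct, in time $O_t(a^{O(1)})$, quadratic forms $M_c$ on $\F^a$ depending linearly on $c\in\F^{b'}$ such that, for every isotropic subspace $L$,
$$\sum_{c\in\F^{b'}}2^{\nu\dim(L\cap\Gamma(M_c))}\le2^{\nu a+\frac{4a}t}.$$
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}
Fix an odd multiple $t$ of $157$ with $t\ge4/\varepsilon$. Let $b$ be an odd multiple of $t^3$, and take $a=2b$ and $b'=\nu a=\frac{158}{157}b$. Define $f$ by \eqref{eq:f}, using the forms from Lemma \ref{lem:forms}. The number of variables is
$$n_0=b+b'+a=\frac{629}{157}\,b.$$
The three terms of $f$ have degrees at most five, three and three. An irreducible polynomial defining $F$ can be found in deterministic polynomial time \cite{Sh90}, so the monomials of $f$ can be listed in polynomial time.

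Lemmas \ref{lem:fid} and \ref{lem:forms} give
$$\Fid(\psi_f)\lesssim b^2\,2^{-b-b'+\frac{2b}{785}+\frac{8b}t}.$$
We have
$$b+b'-\frac{2b}{785}=\frac{1573}{785}\,b=\frac{1573}{3145}\,n_0\qquad\mbox{and}\qquad\frac{8b}t\le\frac{2n_0}t\le\frac{\varepsilon n_0}2.$$
Since $b^2\lesssim_\varepsilon2^{\varepsilon n_0/2}$, this proves the theorem when $n=n_0$.

For general $n$, which we may assume large in terms of $\varepsilon$, choose the largest admissible $b$ with $n_0\le n$. Then $k:=n-n_0=O_\varepsilon(1)$. We add $k$ variables on which $f$ does not depend, and check that this does not increase the fidelity. By \eqref{eq:normal}, fixing the new variables splits a stabilizer state into $K\le2^k$ nonzero slices, each equal to $K^{-1/2}$ times a stabilizer state on $n_0$ qubits. Its overlap with the new state is therefore at most $2^{-k/2}K^{1/2}\Fid(\psi_f)^{1/2}\le\Fid(\psi_f)^{1/2}$. The last assertion of the theorem follows on taking $\varepsilon<\frac1{6290}-\frac1{6400}$. \qed

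\section{Character sum estimates}\label{sec:char}
In this section we prove Lemma \ref{lem:char}. We may assume that $b>100$, since the implied constant takes care of smaller $b$.

As in Bourgain's construction of affine extractors \cite{Bo07}, we remove the polynomial $p$ by differencing. Since $y^{31}=y\,y^2\,y^4\,y^8\,y^{16}$ is a product of five additive maps, and permanents equal determinants in characteristic two, the fifth difference of $h$ is the multilinear form
\begin{equation}\label{eq:T}
T(u_1,\dots,u_5)=\Tr\det\big(u_i^{2^j}\big)_{1\le i\le5,\ 0\le j\le4}.
\end{equation}
We will show that the trilinear forms obtained by fixing $u_1$ and $u_2$ do not vanish on any large subspace, and then deduce that they have large analytic rank.

\subsection{Subspaces on which the form vanishes}
The following lemma is modelled on the treatment of $\Tr(y^7)$ in odd dimension by Ben-Sasson and Kopparty \cite{BK12}, where the threshold $2/5$ already appears. We need it for a different family of forms, so we give a complete proof.

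\begin{lemma}\label{lem:vanish}
Let $b>100$ be odd, and let $u_1,u_2\in F$ be linearly independent over $\F$. If $T(u_1,u_2,\cdot,\cdot,\cdot)$ vanishes on $U_0\times U_0\times U_0$ for an $\F$-subspace $U_0\subseteq F$, then
$$\dim U_0\le\frac{2b+28}5.$$
\end{lemma}

\begin{proof}
Suppose not. After passing to a subspace we may assume that $d:=\dim U_0$ satisfies
\begin{equation}\label{eq:d}
\frac{2b+28}5<d<\frac b2.
\end{equation}

For $i\in\mathbb Z$ let $e_i:U_0\to F$ be the map $y\mapsto y^{2^i}$, so that $e_{i+b}=e_i$. Any $d$ consecutive maps $e_k,\dots,e_{k+d-1}$ are linearly independent over $F$. Indeed, a relation between them would give a nonzero polynomial of degree at most $2^{d-1}$ with the $2^d$ roots $y^{2^k}$, $y\in U_0$. We extend the $e_i$ to $F$-linear forms on the $d$-dimensional space $\widetilde U:=F\otimes_{\F}U_0$. Any $d$ consecutive ones then form a basis of its dual.

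Expand the determinant in \eqref{eq:T} along its first two rows, and write the trace as a sum of conjugates. The hypothesis becomes the identity
\begin{equation}\label{eq:sumT}
\sum_{i\in\mathbb Z/b\mathbb Z}T_i=0,\qquad T_i:=\sum_{0\le j<k<l\le4}\mu_{jkl}^{2^i}\;e_{i+j}\wedge e_{i+k}\wedge e_{i+l},
\end{equation}
where $\mu_{jkl}$ is the minor of the first two rows in the columns complementary to $j,k,l$. By trilinearity \eqref{eq:sumT} holds on all of $\widetilde U$. Note that
$$\mu_{014}=u_1^4u_2^8+u_1^8u_2^4=\big(u_1u_2(u_1+u_2)\big)^4\ne0.$$

Choose $u,v\in\widetilde U$ with
$$e_4(u)=1,\quad e_i(u)=0\ \ (5-d\le i\le3),\qquad e_0(v)=1,\quad e_i(v)=0\ \ (1\le i\le d-1).$$
The form $T_i$ involves only $e_i,\dots,e_{i+4}$. Hence $T_i(u,v,\cdot)=0$ for $5-d\le i\le-1$ and for $1\le i\le d-5$, while
$$T_0(u,v,\cdot)=\mu_{014}\,e_1+\mu_{024}\,e_2+\mu_{034}\,e_3.$$
The remaining residues are $d-4\le i\le b-d+4$. So \eqref{eq:sumT} yields
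\begin{equation}\label{eq:relation}
\mu_{014}\,e_1+\mu_{024}\,e_2+\mu_{034}\,e_3\in\operatorname{span}_F\{e_i:\ d-4\le i\le b-d+8\}.
\end{equation}

This relation joins two sets of indices that are roughly antipodal modulo $b$. We will apply it twice to obtain a relation among fewer than $d$ consecutive maps. Let $R=F[\sigma,\sigma^{-1}]$ be the ring of skew Laurent polynomials, with $\sigma\lambda=\lambda^2\sigma$ for $\lambda\in F$. It acts on $F$ by $\sigma y=y^2$. Write $\deg A$ for the highest exponent in a nonzero $A\in R$. Both the highest and the lowest exponents add under multiplication. Write $A\equiv A'$ if $A$ and $A'$ agree as maps on $U_0$. This relation is preserved by multiplication on the left. The independence of consecutive $e_i$ says that
\begin{equation}\label{eq:short}
\mbox{if $A\ne0$ and $A\equiv0$, then the exponents of $A$ do not fit into $d$ consecutive integers.}
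\end{equation}

By \eqref{eq:relation} we have $P\equiv Q$, where $P\ne0$ has exponents in $[1,3]$ and $Q$ has exponents in $[d-4,b-d+8]$. Also $Q\ne0$, by \eqref{eq:short}. Put $Q'=\sigma^{-b}Q$. Since $\sigma^b$ acts as the identity, $Q'\equiv Q\equiv P$.

By subtracting left multiples of $P$ one can reduce any element of $R$ to a combination of $1$ and $\sigma$. Thus $R/RP$ has dimension at most two as a left $F$-vector space, and $Q',\sigma Q',\sigma^2Q'$ are dependent in it. This means that
$$AQ'=A'P$$
for some nonzero $A$ with exponents in $[0,2]$ and some $A'\in R$. Comparing highest and lowest exponents, $A'$ is nonzero and has exponents in $[d-b-7,9-d]$. Now
$$AP\equiv AQ'=A'P\equiv A'Q.$$
From $\deg A+\deg Q-b=\deg A'+\deg P$ we get
$$\deg(AP)-\deg(A'Q)=b+2(\deg P-\deg Q),$$
which is odd. So $AP-A'Q\ne0$. The exponents of $A'Q$ lie in $[2d-b-11,\,b-2d+17]$, and this interval contains those of $AP$ because $2d<b$. The interval has $2b-4d+29$ integer points. By \eqref{eq:short} we must have $2b-4d+29>d$, that is, $5d\le2b+28$. This contradicts \eqref{eq:d}.
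\end{proof}

\subsection{Bounding the sum}
Let $\tau$ be a trilinear form on an $\F$-vector space $U$. Its slice rank $\srk(\tau)$ is the least $s$ such that $\tau$ is a sum of $s$ terms, each the product of a linear form in one of the three arguments and a bilinear form in the other two. Its analytic rank is defined by
$$2^{-\ark(\tau)}=\mathbb P_{u,v\in U}\big[\tau(u,v,\cdot)=0\big].$$
The two ranks are comparable \cite{AKZ21, CM22}, following earlier work of Haramaty and Shpilka \cite{HS10} on biased cubic polynomials. We use the explicit inequality of Lampert \cite[Theorem 1.2]{La25}, which over $\F$ reads
\begin{equation}\label{eq:lampert}
\srk(\tau)\le5\ark(\tau)+4\log_2(\ark(\tau)+1)+29.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:char}]
Let $U$ be the linear subspace parallel to $W$, and write $\Delta_ug(y)=g(y+u)+g(y)$. Four applications of the Cauchy-Schwarz inequality give
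$$\big|\mathbb E_{y\in W}(-1)^{h(y)+p(y)}\big|^{16}\le\mathbb E_{u_1,\dots,u_4\in U}\big|\mathbb E_{y\in W}(-1)^{\Delta_{u_1}\cdots\Delta_{u_4}(h+p)(y)}\big|.$$
The exponent on the right is an affine function of $y$ with linear part $T(u_1,\dots,u_4,y)$. So the inner average vanishes unless this linear part is zero on $U$. Letting $\tau_{u_1,u_2}$ be the restriction of $T(u_1,u_2,\cdot,\cdot,\cdot)$ to $U$, we obtain
\begin{equation}\label{eq:weyl}
\big|\mathbb E_{y\in W}(-1)^{h(y)+p(y)}\big|^{16}\le\mathbb E_{u_1,u_2\in U}\,2^{-\ark(\tau_{u_1,u_2})}.
\end{equation}

Suppose that $u_1,u_2$ are independent, and let $\tau=\tau_{u_1,u_2}$. The linear forms in a shortest slice decomposition of $\tau$ have a common kernel $U_0$ of dimension at least $w-\srk(\tau)$, and $\tau$ vanishes on $U_0\times U_0\times U_0$. Lemma \ref{lem:vanish} therefore gives $\srk(\tau)\ge w-\frac{2b+28}5$. Since $\ark(\tau)\le w\le b$, it follows from \eqref{eq:lampert} that
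$$2^{-\ark(\tau)}\lesssim b\,2^{-\frac15(w-\frac{2b}5)}.$$
The dependent pairs contribute at most $3\cdot2^{-w}$ to \eqref{eq:weyl}, which obeys the same bound. We take sixteenth roots and multiply by $2^w$ to finish the proof.
\end{proof}

\section{Intersections with isotropic subspaces}\label{sec:forms}
It remains to prove Lemma \ref{lem:forms}. Let $m=t^3$. We first treat the case $a=m$ by a counting argument, and then show that the resulting bound is preserved by direct sums.

\subsection{One block}
The argument is the one of Zyablov and Pinsker \cite{ZP81} for list decoding of random linear codes. See \cite{GR18} for random linear codes in the rank metric.

\begin{lemma}\label{lem:block}
There are quadratic forms $N_c$ on $\F^m$, depending linearly on $c\in\F^{\nu m}$, such that for every isotropic subspace $L\subseteq\F^m\times\F^m$,
$$\sum_{c\in\F^{\nu m}}2^{\nu\dim(L\cap\Gamma(N_c))}\le K:=2^{\nu m+4t^2}.$$
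\end{lemma}

\begin{proof}
Fix $L$, and let $N$ be the form of a uniformly random alternating matrix $B$. Since $\dim L\le m$, the number of $j$-dimensional subspaces of $L$ is at most $4\cdot2^{j(m-j)}$. For one of them to lie in $\Gamma(N)$, it must be a graph over a $j$-dimensional subspace of $\F^m$, on which it prescribes the values of $B$. The alternating matrices that vanish on a given $j$-dimensional subspace form a space of codimension $\binom m2-\binom{m-j}2=j(m-j)+\binom j2$. Hence
$$\mathbb P\big[\dim(L\cap\Gamma(N))\ge j\big]\le4\cdot2^{-\binom j2}.$$
For $j=3t^2$ this is at most $2^{-4t^4}$.

Now choose the linear map $c\mapsto N_c$ uniformly at random. Call $c$ exceptional for $L$ if $\dim(L\cap\Gamma(N_c))\ge3t^2$. Linearly independent values of $c$ give independent uniform forms $N_c$. There are at most $2^{2m^2}=2^{2t^6}$ isotropic subspaces, and at most $2^{mt^2}=2^{t^5}$ lists of $t^2$ values of $c$. So the probability that some $L$ has $t^2$ linearly independent exceptional values is at most
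$$2^{2t^6+t^5-4t^6}<1.$$
We may therefore fix the map so that every $L$ has fewer than $2^{t^2}$ exceptional values. These contribute at most $2^{t^2}2^{\nu m}$ to the sum, and the other values contribute at most $2^{\nu m}2^{3t^2}$.
\end{proof}

A family as in Lemma \ref{lem:block} can be found by exhaustive search, in time depending only on $t$.

\subsection{Many blocks}
Let $a=km$. Write $x=(x_1,\dots,x_k)$ with $x_i\in\F^m$ and $c=(c_1,\dots,c_k)$ with $c_i\in\F^{\nu m}$, and set
$$M_c(x):=N_{c_1}(x_1)+\dots+N_{c_k}(x_k).$$
Since $K^k=2^{\nu a+4a/t}$, Lemma \ref{lem:forms} is a consequence of the following.

\begin{lemma}\label{lem:tensor}
For every isotropic subspace $L\subseteq\F^{km}\times\F^{km}$ we have
$$\sum_c2^{\nu\dim(L\cap\Gamma(M_c))}\le K^k.$$
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being Lemma \ref{lem:block}. Split the symplectic space as an orthogonal sum $X_1\oplus X'$, where $X_1$ corresponds to the first block. Then $\Gamma(M_c)=\Gamma_1\oplus\Gamma'$, where $\Gamma_1=\Gamma(N_{c_1})$ and $\Gamma'$ depends only on $c_2,\dots,c_k$. Put
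$$L_1:=L\cap X_1,\qquad L'(c_1):=\{\xi'\in X':\ (\xi_1,\xi')\in L\ \mbox{for some }\xi_1\in\Gamma_1\}.$$
The subspace $L_1$ is isotropic and does not depend on $c$. The subspace $L'(c_1)$ is also isotropic, because the symplectic form vanishes both on $L$ and on $\Gamma_1$. The projection of $L\cap(\Gamma_1\oplus\Gamma')$ to $X'$ has kernel $L_1\cap\Gamma_1$ and image $L'(c_1)\cap\Gamma'$. Therefore
$$\dim(L\cap\Gamma(M_c))=\dim(L_1\cap\Gamma_1)+\dim(L'(c_1)\cap\Gamma').$$
For each fixed $c_1$, the induction hypothesis bounds the sum of $2^{\nu\dim(L'(c_1)\cap\Gamma')}$ over $c_2,\dots,c_k$ by $K^{k-1}$. Summing over $c_1$ and applying Lemma \ref{lem:block} to $L_1$ completes the proof.
\end{proof}

\end{document}
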